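\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Measures, involutions, and Pillay's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tp}{tp}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hrushovski, Peterzil and Pillay
that a definably compact group $G$ in a saturated $o$-minimal expansion of
a real closed field has finitely satisfiable generics, and that $G/G^{00}$
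is a compact Lie group of the same dimension as $G$. All such groups are
treated at once. We construct an invariant measure by counting lattice
points, bound the dimension of $G/G^{00}$ from above by a packing estimate,
and bound it from below by a Borsuk--Ulam argument for the map
$x\mapsto x^{-1}$. No classification of simple groups, $o$-minimal
cohomology or compact domination is used, and the Edmundo--Otero count of
torsion points comes out as a corollary.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a direct proof of the conjecture on
definably compact groups which was posed by Pillay in \cite{P04} and settled
by Hrushovski, Peterzil and Pillay in \cite{HPP}:

\medskip\noindent
(*) {\em Let $G$ be a definably compact group in a saturated $o$-minimal
expansion of a real closed field. Then $G$ has a least type-definable
subgroup $G^{00}$ of bounded index, and the logic topology makes $G/G^{00}$
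a compact Lie group of dimension $\dim G$.}

\medskip\noindent
We prove the whole of \cite[Theorem 8.1]{HPP}, which also says that $G$ has
finitely satisfiable generics ($fsg$). The main ingredients are (i) an
elementary construction of an invariant measure on $G$, (ii) a brief proof
of a form of Dolich's theorem on closed bounded sets, and (iii) a parity
argument which shows that $\dim G/G^{00}\geq\dim G$ as soon as $G^{00}$ has
no element of order two.

The proof in \cite{HPP} is an induction on $\dim G$, and it draws on several
substantial papers. That $G/G^{00}$ is a Lie group is taken from
\cite{BOPP}. The commutative case needs the theory of generic sets
\cite{PP,Dolich} and the cohomological computation of the torsion subgroup
by Edmundo and Otero \cite{EO}. The semisimple case needs the classification
of definably simple groups \cite{PPS1,PPS2} and the measure of \cite{BO2}.
Later, Achille and Berarducci \cite{AB} obtained the equality of dimensions
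without counting torsion points. Their proof is the closest in spirit to
ours. It goes through a comparison theorem for homotopy groups, and it takes
as input the Lie structure from \cite{BOPP} and compact domination. The
latter is deduced from $fsg$ by results of Simon (see
\cite[Chapters 8 and 9]{Simon}), and for $fsg$ one goes back to \cite{HPP}.
The conjecture is now also known in arbitrary $o$-minimal structures
\cite{EMPRT}, a generalization which we do not consider.

None of these results is assumed here. Besides textbook $o$-minimality and
textbook facts on compact groups and amenable groups, we quote only the four
foundational statements in Fact \ref{facts}. Several steps adapt known
arguments, and we say so where they occur. To our knowledge the construction
in Section 3, the proof in Section 4, and the use of the Borsuk--Ulam
theorem for this problem are new.

Section 2 contains generalities on definable homomorphisms to compact
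groups. In Section 3 we show that $G$ is definably amenable. Section 4 is
about closed bounded sets and does not mention $G$. In Section 5 we obtain
$fsg$. Sections 6 and 7 give the upper and the lower bound on the dimension,
and in Section 8 the pieces are put together.

\medskip\noindent
{\em Guide to the proof of (*).} Let $n=\dim G$. Modulo an amenable kernel,
$G$ is a group of matrices with entries in $[-1,1]$. Such matrices almost
preserve the number of lattice points in a definable set, and this gives a
left invariant measure $\mu$ (Proposition \ref{amenable}). A closed bounded
set with no point in a model $M$ has $M$-conjugates of arbitrarily small
measure (Corollary \ref{point}). It follows that the sets of positive
measure are exactly the generic sets, which gives $fsg$, and that no element
of order two lies in every type-definable subgroup of bounded index.
The translates of a definable set form an $n$-parameter family, so only
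about $\delta^{-n}$ of them can be $\delta$-separated in measure. Hence Lie
quotients of $G$ have dimension at most $n$, and there is a largest one,
$G/G^{00}$ (Propositions \ref{upper} and \ref{universal}). If its dimension
were less than $n$, we could draw a closed curve in $G$ on which inversion
acts with exactly one fixed point, and there is no such curve (Propositions
\ref{BU} and \ref{lower}).

\medskip\noindent
Throughout, $\bar M$ is a big saturated $o$-minimal expansion of a real
closed field $R$, and ``definable'' allows parameters. ``Small'' and
``bounded'', applied to cardinalities, mean less than $|\bar M|$. As usual
$\bar M$ is taken so large that power sets of small sets are small. The
letters $M,M_0$ denote small elementary substructures. A set is
type-definable if it is an intersection of a small family of definable sets.
A Keisler measure on a definable set is a finitely additive, real-valued
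probability measure on its definable subsets. A definable subset of a group
is left (right) generic if the group is a finite union of its left (right)
translates.

We use \cite{vdD} freely for cell decomposition, dimension, definable
choice, triangulation, Euler characteristic and differential calculus. In
particular a continuous definable image of a closed bounded definable set is
closed and bounded.

\section{Definable homomorphisms to compact groups}

Compact groups are assumed to be Hausdorff. The following notion is from
\cite{HPP}.

\begin{Definition}
A homomorphism $\rho$ from a definable group to a compact group $L$ is
{\em definable} if there is a small set $A$ such that $\rho^{-1}(C)$ is
type-definable over $A$ for all closed $C\subseteq L$.
\end{Definition}

Definability is preserved by composing with a continuous homomorphism. If
$\rho$ and $\rho'$ are definable then so is $(\rho,\rho')$, since a closed
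subset of $L\times L'$ is an intersection of sets
$(C\times L')\cup(L\times C')$ with $C,C'$ closed.

\begin{Fact}\label{facts}
Let $G$ be a definable group of dimension $n$.
\begin{enumerate}
\item[(i)] {\em \cite{P88,BO1}} If $G$ is definably compact, it is definably
isomorphic to a group whose underlying set is a closed bounded definable
$C^1$ submanifold of some $R^d$, and whose multiplication and inversion are
$C^1$.
\item[(ii)] {\em \cite{P88}} If $D\subseteq G$ is definable and
$\dim(G\setminus D)<n$, then $D$ is left and right generic.
\item[(iii)] {\em \cite{P04}} Let $S$ be a type-definable normal subgroup of
bounded index. Give $G/S$ the logic topology, in which a set is closed when
its preimage is type-definable. Then $G/S$ is a compact group and
$G\to G/S$ is definable.
\item[(iv)] {\em \cite{Th}} For every continuous definable $h:R^d\to R$
there is a definable $C^1$ function $f:R^d\to R$ with $|f-h|<1$ everywhere.
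\end{enumerate}
\end{Fact}

From now on $G$ is a definably compact group of dimension $n\geq1$ with
identity $e$, embedded in $R^d$ as in (i). After naming parameters, $G$ is
$\emptyset$-definable. Interiors and closures of subsets of $G$ are taken in
$G$. The next lemma is standard (compare \cite{P04}).

\begin{Lemma}\label{basic}
Let $\rho:G\to L$ be a definable homomorphism to a compact group.
\begin{enumerate}
\item[(i)] The image of a type-definable set is closed.
\item[(ii)] The kernel has bounded index, and the preimage of any subset of
$L$ is open and closed in $G$.
\item[(iii)] If $C\subseteq U\subseteq L$ with $C$ closed and $U$ open, there
is a definable $X$ with $\rho^{-1}(C)\subseteq X\subseteq\rho^{-1}(U)$. It
can be taken open, or closed.
\item[(iv)] If $X$ is definably connected and $\rho(X)$ is covered by
finitely many pairwise disjoint open sets $U_i$, then $\rho(X)$ lies in one
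of them.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\rho$ be definable over $A$.

(i) Let $h$ be in the closure of $\rho(X)$. The conditions $x\in X$ and
$\rho(x)\in C$, for all closed neighbourhoods $C$ of $h$, form a consistent
partial type over a small set. Any realization maps to $h$.

(ii) The index is bounded because $\rho(x)$ depends only on $\tp(x/A)$. Take
$g\in G$ of dimension $n$ over $A$ together with a set of coset
representatives, and let $a$ be the representative of $g$. Then
$a^{-1}g\in\ker\rho$ has dimension $n$ over $A$, so it is interior to every
$A$-definable subset of $G$ containing it. By saturation it is interior to
$\ker\rho$. Thus $\ker\rho$ and all its cosets are open.

(iii) The disjoint type-definable sets $\rho^{-1}(C)$ and
$\rho^{-1}(L\setminus U)$ are separated by a definable set. By (ii) its
interior and its closure also separate them.

(iv) Each set $X\cap\rho^{-1}(U_i)$ equals
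$X\cap\rho^{-1}(L\setminus\bigcup_{j\neq i}U_j)$, so is type-definable.
These finitely many sets partition $X$, hence are definable. By (ii) they
are open in $X$.
\end{proof}

\section{Definable amenability}

Call an element of $R$ {\em finite} if its absolute value is less than some
natural number. For $N\geq1$ in $\N$ and $Y\subseteq R^m$ put
\[ \#_N Y=\bigl|Y\cap\tfrac1N\Z^m\bigr|, \]
where $\Z$ is the ring of standard integers. The following lemma takes the
place of the measure of Berarducci and Otero \cite{BO2}.

\begin{Lemma}\label{lattice}
Let $(Y_b)$ be a definable family of subsets of $[-c,c]^m$, where $c\in\N$.
Let $T$ be an $m\times m$ matrix with finite entries and determinant $\pm1$.
Then $\#_N(TY_b)-\#_N Y_b=O(N^{m-1})$, uniformly in $b$.
\end{Lemma}

\begin{proof}
The finite elements form a local ring. By Gaussian elimination over this
ring, $T$ is a product of a diagonal matrix with entries $\pm1$, which
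preserves the lattice, and of shears $x_i\mapsto x_i+tx_j$ with $t$ finite.
Each factor carries the family to another one of the same kind. So we may
assume that $T$ is a single shear.

Then $T$ acts by a translation on each line parallel to the $i$-th axis. By
uniform finiteness there is $k$, independent of $b$, such that $Y_b$ meets
each such line in at most $k$ disjoint intervals and points. An interval
with finite endpoints and length $\ell$ contains between $N\ell-1$ and
$N\ell+1$ points of $\frac1N\Z$. So $T$ changes the count on each line by at
most $2k$. At most $(2cN+1)^{m-1}$ of the lines meet both the lattice and
$[-c,c]^m$.
\end{proof}

Let $\Ad(g)$ be the differential at $e$ of $x\mapsto gxg^{-1}$. This defines
a continuous definable homomorphism $\Ad:G\to GL(T_eG)$. Write $K$ for its
kernel. Part (i) below is well known (see \cite{PPS1}), and part (ii) is
proved like Auerbach's lemma.

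\begin{Lemma}\label{adjoint}
(i) $K$ has an abelian subgroup of finite index, so it is amenable as an
abstract group.

(ii) In a suitable basis of $T_eG$, every $\Ad(g)$ has entries in $[-1,1]$
and determinant $\pm1$.
\end{Lemma}

\begin{proof}
(i) Let $g\in K$ and $f(x)=gxg^{-1}x^{-1}$. The differential of $f$ vanishes
at $e$. Since $f(xy)=(gxg^{-1})f(y)x^{-1}$, it vanishes everywhere. So $f$
is constant on the definably connected component $G^0$ of $e$, which is a
subgroup of finite index. Thus $K$ centralizes $G^0$, and $K\cap G^0$ is
abelian.

(ii) The homomorphism $|\det\Ad|$ attains a maximum $\lambda$, and
$\lambda^2\leq\lambda$. So it is identically $1$. Let $S$ be the union of
the $\Ad(G)$-orbits of the vectors of some basis. It is closed and bounded,
so we can choose $v_1,\dots,v_n\in S$ with $|\det(v_1,\dots,v_n)|$ maximal.
These vectors form a basis. By Cramer's rule every vector of $S$, and in
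particular every $\Ad(g)v_j$, has coordinates in $[-1,1]$ in this basis.
\end{proof}

\begin{Proposition}\label{amenable}
There is a left invariant Keisler measure on $G$.
\end{Proposition}

\begin{proof}
Use the basis of Lemma \ref{adjoint}(ii). Identify $n\times n$ matrices with
$R^m$, where $m=n^2$, and let $G$ act on them by $g\cdot A=\Ad(g)A$. Each
$g$ acts by an $m\times m$ matrix to which Lemma \ref{lattice} applies. Put
\[ \Omega=\{A\in GL_n(R): g\cdot A\in[-1,1]^m\text{ for all }g\in G\}. \]
This set is definable and $G$-invariant. It contains every invertible matrix
with entries in $[-\frac1n,\frac1n]$, and hence an open box with rational
corners. So $\#_N\Omega\geq c_0N^m$ for some real $c_0>0$ and all large $N$.

By definable choice, pick a point $r(A)$ of the orbit of $A\in\Omega$ which
depends only on that orbit, and pick $s(A)\in G$ with $A=s(A)\cdot r(A)$.
Both $gs(A)$ and $s(g\cdot A)$ send the invertible matrix $r(A)$ to
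$g\cdot A$. Therefore
\begin{equation}\label{cocycle}
gs(A)\in s(g\cdot A)K.
\end{equation}

Let $\nu$ be a left invariant finitely additive probability measure on all
subsets of $K$. For large $N$ define a Keisler measure on $G$ by
\[ \mu_N(X)=\frac1{\#_N\Omega}\sum_{A\in\Omega\cap\frac1N\Z^m}
   \nu\{z\in K:s(A)z\in X\}. \]
Fix $X$ and $g$, and consider the definable family
$Y_z=\{A\in\Omega:s(A)z\in X\}$, for $z\in K$. By (\ref{cocycle}) and the
invariance of $\nu$,
\[ \nu\{z:gs(A)z\in X\}=\nu\{z:s(g\cdot A)z\in X\}
   =\nu\{z:A\in g^{-1}\cdot Y_z\}. \]
Summing over $A$ we get
\[ \mu_N(g^{-1}X)-\mu_N(X)=\frac1{\#_N\Omega}\int_K
   \bigl(\#_N(g^{-1}\cdot Y_z)-\#_NY_z\bigr)\,d\nu(z), \]
where the integrand takes only finitely many values. By Lemma \ref{lattice}
the right hand side is $O(1/N)$. So the limit of the $\mu_N$ along a
nonprincipal ultrafilter is left invariant.
\end{proof}

We fix such a measure $\mu$ for the rest of the paper.

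\section{Closed bounded sets and their conjugates}

The result of this section is a form of a theorem of Dolich \cite{Dolich},
as formulated by Peterzil and Pillay \cite[Theorem 2.1]{PP}. Stronger
versions are in \cite{SS,AG}. We prove it from an analogue for intervals of
P.~M.~Neumann's separation lemma \cite{Neumann}, which does for us what
strictly non-forking extensions do in \cite{CK}.

Fix $M$ and let $\Gamma=\Aut(\bar M/M)$. Call a definable subset of $R^m$
{\em free} if it is closed, bounded and disjoint from $M^m$. A free interval
$[a,b]$, where we allow $a=b$, lies in a single cut of $M$. Each cut is
preserved by $\Gamma$ and determines a complete type over $M$. This type is
realized above $b$, so some $\tau\in\Gamma$ moves $[a,b]$ entirely to the
right of itself.

\begin{Lemma}\label{neumann}
If $I_1,\dots,I_r$ are free intervals, there is $\sigma\in\Gamma$ such that
$\sigma I_j\cap I_j=\emptyset$ for all $j$.
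\end{Lemma}

\begin{proof}
Induction on $r$, the case $r=0$ being trivial. Choose $\tau\in\Gamma$ with
$I_r<\tau I_r$. For $j<r$ the convex hull $J_j$ of $I_j\cup\tau I_j$ is a
free interval. By induction there is $\gamma\in\Gamma$ with
$\gamma J_j\cap J_j=\emptyset$ for all $j<r$. Then both $\tau^{-1}\gamma$
and $\gamma\tau$ move $I_j$ off itself for all $j<r$.

If $\gamma I_r\cap\tau I_r=\emptyset$, take $\sigma=\tau^{-1}\gamma$.
Otherwise let $c\in\gamma I_r\cap\tau I_r$. Then $I_r<c<\gamma\tau I_r$, and
we take $\sigma=\gamma\tau$.
\end{proof}

\begin{Lemma}\label{line}
Let $\mathcal Y$ be a small family of free subsets of $R$, and $q\geq1$.
There are $\tau_1,\dots,\tau_q\in\Gamma$ such that, for every
$Y\in\mathcal Y$, the sets $\tau_1Y,\dots,\tau_qY$ are pairwise disjoint.
\end{Lemma}

\begin{proof}
We first find $\sigma\in\Gamma$ with $\sigma Y\cap Y'=\emptyset$ for all
$Y,Y'\in\mathcal Y$. These are first order conditions on the image under
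$\sigma$ of a small tuple of parameters, so by saturation we may assume that
$\mathcal Y$ is finite. Then $\bigcup\mathcal Y$ is covered by finitely many
free intervals lying in distinct cuts, and Lemma \ref{neumann} gives
$\sigma$.

Now choose the $\tau_i$ in turn, taking for $\tau_{i+1}$ such a $\sigma$ for
the family $\mathcal Y\cup\tau_1\mathcal Y\cup\dots\cup\tau_i\mathcal Y$.
\end{proof}

\begin{Proposition}\label{sparse}
Let $\mathcal X$ be a small family of free subsets of $R^m$, and let
$\epsilon>0$ be real. There are $p\geq1$ and
$\sigma_1,\dots,\sigma_p\in\Gamma$ such that, for every $X\in\mathcal X$,
each point of $R^m$ lies in $\sigma_iX$ for at most $\epsilon p$ indices
$i$.
\end{Proposition}

\begin{proof}
Induction on $m$. A free subset of $R^0$ is empty, so let $m>0$. Write
points as $(t,y)\in R\times R^{m-1}$. The fibres $X_t$, for
$X\in\mathcal X$ and $t\in M$, form a small family of free sets. Let
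$\sigma_1,\dots,\sigma_p$ be given by induction for this family and
$\epsilon/2$. For $X\in\mathcal X$ put
\[ Y_X=\{t:\text{for some $y$, $(t,y)\in\sigma_iX$ for more than
   $\epsilon p/2$ indices $i$}\}. \]
This is a finite union of projections of closed bounded definable sets. It
is disjoint from $M$, because $(\sigma_iX)_t=\sigma_i(X_t)$ when $t\in M$.
So $Y_X$ is free. Apply Lemma \ref{line} to the family of all $Y_X$, with
$q\geq2/\epsilon$.

We check that the $pq$ automorphisms $\tau_j\sigma_i$ work. Fix $X$ and
$(t,y)$. If $t\notin\tau_jY_X$, then $(t,y)\in\tau_j\sigma_iX$ for at most
$\epsilon p/2$ indices $i$. There is at most one $j$ with $t\in\tau_jY_X$.
So the total count is at most $\epsilon pq/2+p\leq\epsilon pq$.
\end{proof}

\begin{Corollary}\label{point}
Let $X\subseteq G$ be closed and definable. Suppose there is a real
$\epsilon>0$ with $\mu(\sigma X)\geq\epsilon$ for all $\sigma\in\Gamma$.
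Then $X$ meets $G(M)$.
\end{Corollary}

\begin{proof}
Otherwise $X$ is free. Proposition \ref{sparse}, applied with $\epsilon/2$,
gives $\sum_{i\leq p}\mu(\sigma_iX)\leq\epsilon p/2$, a contradiction.
\end{proof}

\section{Finitely satisfiable generics}

Recall from \cite{HPP} that $G$ has $fsg$ if, for some global type $p$ in
$G$ and some $M_0$, all left translates of $p$ are finitely satisfiable in
$M_0$. The arguments of this section are adapted from \cite{PP} and
\cite[Sections 4 and 8]{HPP}. Since the measure is already available, they
apply to $G$ directly, whether or not it is commutative.

\begin{Proposition}\label{generic}
For a definable $X\subseteq G$ the following are equivalent:
(a) $\mu(X)>0$; (b) $X$ is left generic; (c) $X$ is right generic.
When they hold, $X$ meets $G(M_0)$ for every $M_0$.
\end{Proposition}

\begin{proof}
{\em Claim.} If $\mu(X)>0$, then $X$ contains a closed definable right
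generic set $Y$.

\smallskip\noindent
{\em Proof of claim.} Let $X$ be defined over $M$, with closure
$\overline X$ and interior $U$. For $g\in G$, the $M$-conjugates of
$g\overline X$ are left translates of $\overline X$, so they all have the
same positive measure. By Corollary \ref{point}, $g\overline X$ contains
some $a\in G(M)$, that is, $g^{-1}\in\overline Xa^{-1}$. As $g$ was
arbitrary, saturation shows that $\overline X$ is right generic.

Since $\dim(\overline X\setminus U)<n$, finitely many right translates of
$U$ cover $G$ up to a set of dimension less than $n$. By Fact
\ref{facts}(ii), $U$ is right generic, say $G=Ua_1\cup\dots\cup Ua_k$. If
$U=G$ take $Y=G$. Otherwise the continuous positive function
$x\mapsto\max_i\dist(xa_i^{-1},G\setminus U)$ has a minimum $\delta>0$ on
$G$, and we take $Y=\{x\in G:\dist(x,G\setminus U)\geq\delta\}$. This proves
the claim.

\smallskip
Now (b) implies (a) by invariance, and (a) implies (c) by the claim.
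Applying the implication from (b) to (c) to $X^{-1}$ shows that (c) implies
(b).

Finally, the set $Y$ of the claim is left generic too, so some number $l$ of
its left translates cover $G$. The same is true of every $M_0$-conjugate of
$Y$, which therefore has measure at least $1/l$. By Corollary \ref{point},
$Y$ meets $G(M_0)$.
\end{proof}

\begin{Corollary}\label{fsg}
$G$ has $fsg$.
\end{Corollary}

\begin{proof}
Let $p$ be a global type containing all definable sets of measure $1$. Every
set in a left translate of $p$ has positive measure, so it meets $G(M_0)$.
\end{proof}

\begin{Corollary}\label{torsion}
If $t\in G$ has finite order and $t\neq e$, then some type-definable
subgroup of bounded index does not contain $t$.
\end{Corollary}

\begin{proof}
Let $X$ be a definable set of representatives for the cosets
$\langle t\rangle x$, and let $X$ be defined over $M$. Consider the subgroup
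\[ \Stab(X)=\{g\in G:\mu(gX\Delta X)=0\}. \]
As $\mu(X)>0$ and $tX\cap X=\emptyset$, it does not contain $t$. By
Proposition \ref{generic}, $g\in\Stab(X)$ just when, for each $l$, no $l$
left translates of $gX\Delta X$ cover $G$. So $\Stab(X)$ is type-definable.
If $\tp(g/M)=\tp(h/M)$, then $gX\Delta hX$ has no point in $M$, so it has
measure $0$, and $h^{-1}g\in\Stab(X)$. Hence the index is bounded.
\end{proof}

\section{Lie quotients}

We begin with the bound on VC density in $o$-minimal structures, due to
Wilkie and to Johnson and Laskowski \cite{JL}; see also \cite{ADHMS}. The
known proof is short, and we include it.

\begin{Lemma}\label{vc}
Let $X\subseteq G$ be definable. For finite nonempty $A\subseteq G$, the
number of sets $gX\cap A$, with $g\in G$, is $O(|A|^n)$.
\end{Lemma}

\begin{proof}
The set $G$ is a finite union of sets which embed definably in $R^n$. So it
suffices to show that for any formula $\phi(y,x)$ with $y$ of length $l$,
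the number of sets $\{a\in A:\phi(b,a)\}$, with $b\in R^l$, is $O(|A|^l)$.
We use induction on $l$, the case $l=0$ being trivial.

Write $y=(y',t)$. There are definable functions $f_1,\dots,f_k$ such that
every boundary point of $\{t:\phi(y',t,x)\}$ is one of the $f_j(y',x)$.
Given $b=(b',t)$, let $w=f_j(b',a_0)$ be the largest of the values
$f_i(b',a)$, for $i\leq k$ and $a\in A$, which is at most $t$. If there is
none, let $w=-\infty$. If $t=w$, then $\phi(b,a)$ is $\phi(b',w,a)$. If
$t>w$, then for $a\in A$, $\phi(b,a)$ holds just when $\phi(b',u,a)$ holds
for all $u>w$ close enough to $w$. So on $A$ the condition $\phi(b,a)$ is
equivalent to $\psi(b',a_0,a)$, for some $a_0\in A$ and some $\psi$ in a
fixed list of $2k+1$ formulas. For each $\psi$ and $a_0$, the induction
hypothesis applied to $\{a_0\}\times A$ leaves $O(|A|^{l-1})$ possibilities.
\end{proof}

The sampling step in the next proof is Dudley's packing argument
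\cite{Dudley}. For other uses of such estimates in groups see \cite{CT}.

\begin{Proposition}\label{upper}
If $\rho$ is a definable homomorphism from $G$ onto a compact Lie group $L$,
then $\dim L\leq n$.
\end{Proposition}

\begin{proof}
Let $m=\dim L$, and assume $m\geq1$. Give $L$ a bi-invariant Riemannian
metric and write $|h|$ for the distance from $h$ to $1$. Choose $r>0$ so
small that $|h^k|=k|h|$ whenever $k\geq1$ and $k|h|\leq4r$. By Lemma
\ref{basic}(iii) there is a definable $X$ with
\[ \{g:|\rho(g)|\leq r/2\}\subseteq X\subseteq\{g:|\rho(g)|<r\}. \]
As $L$ is compact, $X$ is left generic, so $\mu(X)>0$. Put
$c=2\mu(X)/(3r)$.

\smallskip\noindent
{\em Claim.} If $0<\delta\leq r$ and $|\rho(g)|\geq\delta$, then
$\mu(gX\Delta X)\geq c\delta$.

\smallskip\noindent
{\em Proof of claim.} Let $k\geq1$ be least with $k|\rho(g)|\geq2r$. Then
$k\leq3r/\delta$, and either $k=1$ or $k|\rho(g)|<4r$. In both cases
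$|\rho(g^k)|\geq2r$, so $g^kX\cap X=\emptyset$. By invariance,
\[ 2\mu(X)=\mu(g^kX\Delta X)\leq k\,\mu(gX\Delta X), \]
which proves the claim.

\smallskip
For small $\delta$, choose $N=\lceil c'\delta^{-m}\rceil\geq2$ points of $L$
at mutual distance at least $\delta$, where $c'>0$ depends only on $L$. Lift
them to $g_1,\dots,g_N\in G$. By the claim,
$\mu(g_iX\Delta g_jX)\geq c\delta$ for $i\neq j$.

Pick a point in each atom of the Boolean algebra generated by the $g_iX$,
and give it the measure of that atom. Draw
$s=\lceil3(c\delta)^{-1}\log N\rceil$ points independently from this finite
distribution. The probability that all of them miss one of the sets
$g_iX\Delta g_jX$, $i\neq j$, is at most $N^2\exp(-c\delta s)<1$. So there
is a set $A$ of at most $s$ points on which the $g_iX$ have distinct traces.
Lemma \ref{vc} gives $N=O(s^n)$, that is,
\[ \delta^{-m}=O\bigl(\delta^{-n}\log^n(1/\delta)\bigr)
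   \quad\text{as }\delta\to0. \]
Hence $m\leq n$.
\end{proof}

We can now recover, for our $G$, the main result of \cite{BOPP}. The idea is
that of Pontryagin's theorem that a locally connected compact group of
finite dimension is a Lie group.

\begin{Proposition}\label{universal}
There is a definable homomorphism $\pi$ from $G$ onto a compact Lie group
$H$ such that every definable homomorphism from $G$ to a compact group is
the composition of $\pi$ with a continuous homomorphism. The kernel of $\pi$
is the least type-definable subgroup $G^{00}$ of bounded index, and the
topology of $H=G/G^{00}$ is the logic topology.
\end{Proposition}

\begin{proof}
By Proposition \ref{upper}, among the definable homomorphisms from $G$ onto
compact Lie groups there is one, $\rho:G\to L$, with $\dim L$ maximal. Let
$V$ be a small open ball about $1$ in $L$. Choose a definable $X$ with
$\ker\rho\subseteq X\subseteq\rho^{-1}(V)$, and let $k$ be the number of its
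definably connected components.

\smallskip\noindent
{\em Claim.} Suppose $\rho=f\circ\rho'$, where $\rho'$ is a definable
homomorphism onto a compact Lie group $L'$ and $f:L'\to L$ is a continuous
homomorphism. Then $|\ker f|\leq k$.

\smallskip\noindent
{\em Proof of claim.} By maximality $\dim L'=\dim L$, so $f$ is a finite
covering. Thus $f^{-1}(V)$ is a disjoint union of open sheets, each
containing one element of $\ker f$. Since
$\ker f=\rho'(\ker\rho)\subseteq\rho'(X)$, every sheet meets $\rho'(X)$. By
Lemma \ref{basic}(iv) each component of $X$ maps into a single sheet. This
proves the claim.

\smallskip
Choose such a factorization $\rho=f\circ\pi$, with $\pi:G\to H$, for which
$|\ker f|$ is maximal. Let $\theta$ be a definable homomorphism from $G$ to
a compact Lie group. The image $H'$ of $(\pi,\theta)$ is closed by Lemma
\ref{basic}(i), so it is a compact Lie group, and $\rho$ factors through
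$H'\to H\to L$. By maximality the surjection $H'\to H$ is injective. Hence
$\ker\pi\subseteq\ker\theta$.

By the Peter--Weyl theorem, the finite dimensional unitary representations
of a compact group separate its points. So $\ker\pi\subseteq\ker\theta$ for
every definable homomorphism $\theta$ to a compact group. The induced
homomorphism on $H$ is continuous, since the preimage of a closed set $C$ is
$\pi(\theta^{-1}(C))$, which is closed by Lemma \ref{basic}(i). The same
lemma shows that a subset of $H$ with type-definable preimage is closed, so
$H$ has the logic topology.

Finally, $\ker\pi$ is type-definable and of bounded index. Any subgroup $S$
with these two properties has boundedly many conjugates, and their
intersection $S'$ is normal, type-definable and of bounded index. By Fact
\ref{facts}(iii) we may take $\theta:G\to G/S'$, and we get
$\ker\pi\subseteq S$.
\end{proof}

\section{Involutions}

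The next proposition is a version of the Borsuk--Ulam theorem, with
inversion as the antipodal map. The method of following a generic curve of
zeros is classical; see \cite[Section 2.2]{Matousek}. Behind it is the
familiar fact that a smooth involution of a closed manifold of positive
dimension cannot have exactly one fixed point (see \cite{CF}). Call a map
$F$ from $G$ to a vector space {\em odd} if $F(x^{-1})=-F(x)$ for all $x$.

\begin{Proposition}\label{BU}
Let $W=W^{-1}$ be a definable open neighbourhood of $e$ which contains no
element of order $2$. Then every odd definable $C^1$ map $F:G\to R^{n-1}$
has a zero in $\overline W\setminus W$.
\end{Proposition}

\begin{proof}
Suppose not. Let $u(x)=x-x^{-1}$, the difference being taken in $R^d$. The
map $u$ is odd, and it has no zero in $W\setminus\{e\}$. Its differential
$D_eu$ is twice the inclusion of $T_eG$ in $R^d$, so is injective. For an
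$(n-1)\times d$ matrix $A$, consider the odd map
\[ F_A(x)=F(x)+Au(x). \]
The set $\overline W\setminus W$ is closed and bounded. So for all $A$ in
some open box $Q$ about $0$, the map $F_A$ has no zero there.

\smallskip\noindent
{\em Claim.} For some $A\in Q$, the differential of $F_A$ is surjective at
every zero of $F_A$ in $W$.

\smallskip\noindent
{\em Proof of claim.} For $n=1$ there is nothing to prove. For $n>1$ we show
that the definable set of bad $A$ has empty interior, treating $e$ and the
other points separately.

Since $D_eu$ is injective, $A\mapsto D_eF_A$ is an affine map onto the space
of all linear maps $T_eG\to R^{n-1}$. So the matrices which are bad at $e$
form a proper algebraic subset.

Suppose that every $A$ in some nonempty open set is bad at a zero
$x(A)\in W\setminus\{e\}$. By definable choice, and after shrinking the open
set, we may assume that $A\mapsto x(A)$ is definable and $C^1$.
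Differentiating $F(x(A))+Au(x(A))=0$ in the direction of a matrix $B$ gives
\[ D_{x(A)}F_A\bigl(D_Ax(B)\bigr)=-Bu(x(A)). \]
As $u(x(A))\neq0$, the right hand side takes every value in $R^{n-1}$. So
$D_{x(A)}F_A$ is surjective after all. This proves the claim.

\smallskip
Fix such an $A$ and let $C=\{x\in W:F_A(x)=0\}$. This set is closed and
bounded, since $F_A$ has no zero in $\overline W\setminus W$. By the
implicit function theorem it is a one-dimensional manifold without boundary.
A triangulation of $C$ is therefore a finite graph in which each vertex lies
on two edges. It has as many edges as vertices, so the $o$-minimal Euler
characteristic $\chi(C)$ is $0$.

On the other hand $e\in C=C^{-1}$, and $e$ is the only point of $C$ fixed by
inversion. Let $C_0$ be the set of $x\in C$ with $x<x^{-1}$ in the
lexicographic order of $R^d$. Then $C$ is the disjoint union of $\{e\}$,
$C_0$ and $C_0^{-1}$. So $\chi(C)=1+2\chi(C_0)$ is odd, a contradiction.
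\end{proof}

\begin{Proposition}\label{lower}
Let $\pi$ be a definable homomorphism from $G$ onto a compact Lie group $H$.
If $\ker\pi$ has no element of order $2$, then $\dim H\geq n$.
\end{Proposition}

\begin{proof}
Suppose that $m=\dim H<n$. Using the exponential map, identify an open
neighbourhood of $1$ in $H$ with the real cube $(-3,3)^m$, in such a way
that inversion becomes $v\mapsto-v$. By Lemma \ref{basic}(iii) there are a
definable open set $W$ and definable closed sets $P_1,\dots,P_m$ with
\begin{gather*}
\pi^{-1}\bigl([-1,1]^m\bigr)\subseteq W\subseteq
\pi^{-1}\bigl((-2,2)^m\bigr),\\
\pi^{-1}\{v\in[-2,2]^m:v_i\geq1\}\subseteq P_i\subseteq
\pi^{-1}\{v\in(-3,3)^m:v_i>0\}.
\end{gather*}
Replacing $W$ by $W\cap W^{-1}$, we may assume that $W=W^{-1}$. If $x\in W$
and $x=x^{-1}$, then $\pi(x)=1$, so $x=e$ by hypothesis. Thus Proposition
\ref{BU} applies to $W$.

By Lemma \ref{basic}(ii), $\pi$ maps $\overline W\setminus W$ into
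$(-2,2)^m\setminus[-1,1]^m$. So $\overline W\setminus W$ is covered by the
sets $P_i$ and $P_i^{-1}$. For each $i$ these two sets are nonempty, closed
and disjoint, so
\[ h_i(x)=\frac{\dist(x,P_i^{-1})-\dist(x,P_i)}
               {\dist(x,P_i^{-1})+\dist(x,P_i)} \]
is a continuous definable function on $R^d$, equal to $1$ on $P_i$ and to
$-1$ on $P_i^{-1}$. By Fact \ref{facts}(iv) there is a definable $C^1$
function $f_i$ which is positive on $P_i$ and negative on $P_i^{-1}$. Then
$F_i(x)=f_i(x)-f_i(x^{-1})$ is odd and has no zero in $P_i\cup P_i^{-1}$.
Hence
\[ F=(F_1,\dots,F_m,0,\dots,0):G\to R^{n-1} \]
has no zero in $\overline W\setminus W$, contrary to Proposition \ref{BU}.
\end{proof}

\section{Proof of the conjecture}

\begin{Theorem}\label{main}
Let $G$ be a definably compact group in a saturated $o$-minimal expansion of
a real closed field. Then:
\begin{enumerate}
\item[(i)] $G$ has $fsg$.
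\item[(ii)] There is a definable homomorphism $\pi$ from $G$ onto a compact
Lie group $H$ with $\dim H=\dim G$, through which every definable
homomorphism from $G$ to a compact group factors.
\end{enumerate}
Moreover $H$ is $G/G^{00}$ with the logic topology, $G^{00}$ is
torsion-free, and $H$ is connected if $G$ is definably connected.
\end{Theorem}

\begin{proof}
If $G$ is finite, take $H=G$. Otherwise the previous sections apply, and (i)
is Corollary \ref{fsg}. Let $\pi:G\to H=G/G^{00}$ be given by Proposition
\ref{universal}. By Proposition \ref{upper}, $\dim H\leq\dim G$. By
Corollary \ref{torsion}, $G^{00}$ is torsion-free, so Proposition
\ref{lower} gives $\dim H\geq\dim G$. The last assertion follows from Lemma
\ref{basic}(iv).
\end{proof}

The torsion-freeness of $G^{00}$ was shown in \cite{HPP} for commutative $G$
and in \cite{B07} in general. The count of torsion points, on which the
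original proof depends, can now be read off by running the argument of
\cite{PP,HPP} backwards.

\begin{Corollary}[Edmundo and Otero \cite{EO}]
If $G$ is commutative, definably compact and definably connected, of
dimension $n$, then its $k$-torsion subgroup $G[k]$ is isomorphic to
$(\Z/k\Z)^n$ for every $k\geq1$.
\end{Corollary}

\begin{proof}
We write $G$ additively. By Theorem \ref{main}, $H$ is a torus of dimension
$n$ and $\pi$ embeds $G[k]$ in $H[k]\cong(\Z/k\Z)^n$. So $G[k]$ is finite,
$kG$ has dimension $n$, and $kG=G$ by connectedness. Then $kG^{00}$ is
type-definable and of bounded index, so it equals $G^{00}$. If
$\pi(g)\in H[k]$, we therefore have $kg=kg_0$ for some $g_0\in G^{00}$, and
$g-g_0$ is an element of $G[k]$ with image $\pi(g)$.
\end{proof}

\end{document}
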